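\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\numberwithin{equation}{section}

\begin{document}

\title{The range of exponents for separation from singularities\\
in viscous fourth order degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A viscous thin film equation with mobility $u^s$ and singular term
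$-u^{-\kappa}$, $\kappa>1$, is considered in two and three space dimensions.
Every weak solution is shown to become instantaneously separated from zero
if $\kappa>s-1$. The conditions previously required were $\kappa>s+1\ge2$ in
two dimensions and $\kappa>2s+3$ in three. In two dimensions the exact
threshold is found for all $s$ above an absolute constant: the separation
estimate holds if and only if $\kappa\ge s/2$. The proof of this result is
based on a Morrey bound for the entropy density. In three dimensions the
estimate is shown to fail if $\kappa<(3s-1)/5$.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35K35, 35K65, 35B09, 35B65.

\section{Introduction}

We ask when the solutions of
\begin{align}
 &u_t-\dive(b(u)\nabla w)=0,\label{eq1}\\
 &w=\delta u_t-\Delta u+f(u)+\gamma(u)-g\label{eq2}
\end{align}
stay away from zero. The system is posed in a smooth bounded domain
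$\Omega\subset\RR^d$, $d\in\{2,3\}$, with
\begin{equation}\label{bc}
 u|_{t=0}=u_0,\qquad \dn u=b(u)\dn w=0\quad\text{on }\partial\Omega .
\end{equation}
Here $b(u)=u^s$ is a degenerate mobility, $f(u)=-u^{-\kappa}$ is a repulsive
force, $\delta>0$ is a viscosity coefficient, and $\gamma,g$ are bounded.
For $d=2$ the unknown can be read as the height of a liquid film \cite{BGW}.
For $d=3$ the system is a one-barrier version of the Cahn--Hilliard equation
with degenerate mobility \cite{EG}.

The closest earlier work is due to Schimperna and Zelik \cite{SZ}. They
constructed weak solutions for $\kappa\ge s+1$ (and $s<10$ if $d=3$). Their
main result, \cite[Thm.~6.1]{SZ}, bounds $\|u^{-1}(t)\|_{L^\infty}$ in terms of
$1/t$ and of the initial energy, provided that
\begin{equation}\label{old}
 \kappa>2s+3\quad(d=3),\qquad\qquad \kappa>s+1\ge2\quad(d=2).
\end{equation}
We know of no published improvement of \eqref{old}. Recent progress concerns
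the equation without viscosity and potential. Hilder and Jansen \cite{HJ}
proved preservation of positivity in one dimension for $s\ge87/38$. Cornalba,
Fischer and Maringov\'a Kokavcov\'a \cite{CFM} proved H\"older continuity in two
dimensions for $2-\sqrt{4/5}<s<3$. A current account of the degenerate
Cahn--Hilliard equation is given in \cite{CGR}.

We first replace \eqref{old} by $\kappa>s-1$ in both dimensions. This contains
the whole existence range of \cite{SZ}, including the model exponents
$(s,\kappa)=(3,4)$ and $(3,9)$, and it is no restriction when $s\le2$. The
proof writes the system as a heat equation coupled with an elliptic equation
that obeys the maximum principle. For constant mobility, such resolvent
formulations go back to Novick-Cohen and Pego \cite{NP}; see also \cite{Pl,BST}.
We conclude by De Giorgi's iteration, which was applied to separation problems
in \cite{GGG}.

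Our main result concerns the case $\kappa<s-1$. Here
$b(u)f'(u)\to0$ as $u\searrow0$, and the maximum principle argument no longer
applies. Nevertheless, for $d=2$ and $s$ above an absolute constant $s_0$, we
prove separation down to and including $\kappa=s/2$. We show that the density
of the Bernis--Friedman entropy \cite{BF} enters a Morrey space. Weighted
entropies were used by Fischer \cite{Fi} to study free boundaries, and decay of
a local energy is the basis of \cite{CFM}. We estimate a weighted entropy only
at the scale where it is largest, in the spirit of the nonlocal maximum
principle of \cite{KNV}. At that scale the entropy is concentrated, and this
forces a large dissipation.

Finally, we show that the separation estimate is false for $\kappa<s/2$ if
$d=2$, and for $\kappa<(3s-1)/5$ if $d=3$. The obstruction is a waiting time
phenomenon (cf.~\cite{DGG}). Thus, in two dimensions, the problem is settled
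outside a bounded set of exponents. We do not compute $s_0$, and the following
cases remain open:
\[
 d=2,\quad s<s_0,\quad \tfrac s2\le\kappa\le s-1;\qquad\qquad
 d=3,\quad \tfrac{3s-1}5\le\kappa\le s-1 .
\]
On the line $\kappa=s-1$ they are open only if $\delta\kappa\le1$. As in
\cite{SZ}, the separation results need $\delta>0$.

Section~\ref{main} contains the statements. Separation is proved in
Sections~\ref{secA} and~\ref{secB}, and its consequences are drawn in
Section~\ref{secR}. The counterexample is built in Section~\ref{secC}.

\section{Main results}\label{main}

We write $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and
$V=H^1(\Omega)$. Throughout the paper,
\begin{gather}
 b(r)=r^s,\quad f(r)=-r^{-\kappa},\qquad s\ge0,\quad\kappa>1,\quad\delta>0,\label{hp1}\\
 \gamma\in W^{1,\infty}(\RR)\cap L^1(\RR),\qquad g\in L^\infty(\Omega).\label{hp2}
\end{gather}
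With $F(r)=r^{1-\kappa}/(\kappa-1)$ and $\Gamma(r)=\int_1^r\gamma$, the energy is
\[
 \cE(u)=\io\Big(\frac12|\nabla u|^2+F(u)+\Gamma(u)-gu\Big).
\]
For $\mu>0$, let $\mathcal X_\mu$ be the set of a.e.~positive $u\in V$ with mean
value $\mu$ and $F(u)\in L^1(\Omega)$. We always take $u_0\in\mathcal X_\mu$ and
put $\mathbb E_0=\cE(u_0)$.

\begin{definition}\label{weak}
A \emph{weak solution} on $[0,T]$ is a pair $(u,w)$ with $u>0$ a.e., $u(0)=u_0$,
\[
 u\in H^1(0,T;H)\cap L^2(0,T;H^2(\Omega)),\qquad b(u)^{1/2}\nabla w\in L^2(0,T;H),
\]
such that, for a.e.~$t$, we have $w(t)\in W^{1,1}(\Omega)$, $\dn u(t)=0$,
equation \eqref{eq2} holds a.e.~in $\Omega$, and
\begin{equation}\label{var}
 (u_t,\phi)+(b(u)\nabla w,\nabla\phi)=0\qquad\forall\,\phi\in V .
\end{equation}
It is \emph{regular} if, in addition, $\inf u>0$ and
$u_t,D^2u\in L^p(\Omega\times(0,T))$ for all $p<\infty$.
\end{definition}

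Since $H^2(\Omega)\subset C(\overline\Omega)$, \eqref{var} makes sense. Moreover,
$u\in C([0,T];V)$ and the mean value of $u$ is conserved. For $\delta>0$, the
weak solutions of \cite[Def.~2.3]{SZ} belong to this class. No energy or
entropy inequality is assumed.

\begin{theorem}\label{sep}
There is an absolute constant $s_0$ with the following property. Assume
\eqref{hp1}--\eqref{hp2} and one of the conditions
\begin{itemize}
\item[\rm(a)] $\kappa>s-1$, or $\kappa=s-1$ and $\delta\kappa>1$;
\item[\rm(b)] $d=2$, $s\ge s_0$ and $\kappa\ge s/2$.
\end{itemize}
Then every weak solution satisfies
\begin{equation}\label{S}
 \|u^{-1}(t)\|_{L^\infty(\Omega)}\le Q(\mathbb E_0,t^{-1})\qquad\forall\,t\in(0,T],
\end{equation}
where $Q$ is nondecreasing in both arguments and depends only on
$\Omega,s,\kappa,\delta,\gamma,g,\mu$. In case {\rm(a)} the right hand side can
be taken of the form $K(\mathbb E_0)\big(1+t^{-d/(2\kappa-2)}\big)$.
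\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{sep}, every weak solution is regular on
$[\tau,T]$ for all $\tau\in(0,T)$. Two weak solutions that agree at a positive
time agree afterwards. Every $u_0\in\mathcal X_\mu$ is the initial value, in $H$,
of a global solution that is regular on compact subintervals of $(0,\infty)$ and
satisfies \eqref{S}. In case {\rm(a)} this is a weak solution on every $[0,T]$.
\end{corollary}

The next result shows that the condition $\kappa\ge s/2$ in (b) is necessary.

\begin{theorem}\label{fail}
Assume \eqref{hp1}, let $\gamma=g=0$, and let
\begin{equation}\label{bad}
 \kappa<\frac s2\quad\text{if }d=2,\qquad\qquad\kappa<\frac{3s-1}5\quad\text{if }d=3 .
\end{equation}
Then there are $\mu>0$, $x_0\in\Omega$ and regular solutions $u_\ep$ on $[0,1]$
such that $u_\ep(0)\in\mathcal X_\mu$, $\sup_\ep\cE(u_\ep(0))<\infty$, and
$\sup_{t\in[0,1]}u_\ep(x_0,t)\to0$ as $\ep\searrow0$. In particular, \eqref{S} fails.
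\end{theorem}

The letters $C,c$ denote positive \emph{absolute} constants. The letter $K$
denotes constants that may depend on $\Omega,s,\kappa,\delta,\gamma,g,\mu$ and on an
upper bound for $\mathbb E_0$, but not on $T$. A time is called \emph{good} if
$u_t\in H$, $u\in H^2(\Omega)$, $b(u)^{1/2}\nabla w\in H$, and the relations
required for a.e.~$t$ in Definition~\ref{weak} hold at that time.

\section{Proof of Theorem~\ref{sep} in case (a)}\label{secA}

\subsection{Reformulation and energy equality}

This subsection uses only \eqref{hp1}--\eqref{hp2}. Let $m$ be a primitive of
$1/b$, chosen to vanish at $+\infty$ if $s>1$, and set
\[
 \Phi=\frac m\delta-f,\qquad \rho=\frac{m(u)}\delta-w,\qquad h=g-\gamma(u).
\]
Then \eqref{eq2} reads
\begin{equation}\label{heat}
 \delta u_t-\Delta u=\Phi(u)+h-\rho .
\end{equation}
Since $\delta b(u)\nabla\rho=\nabla u-\delta b(u)\nabla w$ on $\{u>0\}$, \eqref{var} becomes
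\begin{equation}\label{res}
 (\delta u_t-\Delta u,\phi)=\delta(b(u)\nabla\rho,\nabla\phi)\qquad\forall\,\phi\in V .
\end{equation}
We shall use the cutoff $\chi_\ep(r)=\min\{1,(r/\ep-1)_+\}$.

\begin{lemma}\label{test}
Let $\beta:\RR\to\RR$ be bounded, nondecreasing, Lipschitz and piecewise $C^1$.
At every good time,
\begin{equation}\label{tests}
 (u_t,\beta(w))=-\io b(u)\beta'(w)|\nabla w|^2,\qquad
 (\delta u_t-\Delta u,\beta(\rho))\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 I_\ep:=\int_{\{u<2\ep\}}|\nabla u|^2=\io(2\ep-u)_+\Delta u
 \le2\ep\|\Delta u\|\,|\{u<2\ep\}|^{1/2}.
\]
By \eqref{eq2}, $u^{-\kappa}\in L^1(\Omega)$, so $I_\ep=O(\ep^{1+\kappa/2})$. If
$3s>2\kappa$, then $s+\kappa/2>1$. If $3s\le2\kappa$, then $b(u)^{-1/2}\in L^3(\Omega)$
and $w\in W^{1,6/5}(\Omega)\subset H$. In that case $u^{-\kappa}\in H$ and
$I_\ep=O(\ep^{1+\kappa})$. In both cases $(\ep^{s-2}+\ep^{-1})I_\ep\to0$, whence
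\[
 \io\big(b(u)|\nabla w|+|\nabla u|\big)|\nabla\chi_\ep(u)|\to0 .
\]
The functions $\chi_\ep(u)\beta(w)$ and $\chi_\ep(u)\beta(\rho)$ belong to $V$. We insert
them in \eqref{var} and \eqref{res}, respectively, and let $\ep\searrow0$.
\end{proof}

\noindent{\bf Energy equality.}
Let $\beta_n$ be the truncation at $\pm n$ and let $F_n(r)=-\int_r^\infty\beta_n(f)$,
so that $F_n\nearrow F$. The first relation in \eqref{tests} gives
\[
 \ddt\io F_n(u)+\big(u_t,\beta_n(w)-\beta_n(f(u))\big)+\int_{\{|w|<n\}}b(u)|\nabla w|^2=0 .
\]
Here $|\beta_n(w)-\beta_n(f(u))|\le|w-f(u)|\in L^2(0,T;H)$. Integrating in time and
letting $n\nearrow\infty$, we obtain, for all $t$,
\begin{equation}\label{energy}
 \cE(u(t))+\int_0^tD=\mathbb E_0,\qquad D:=\delta\|u_t\|^2+\io b(u)|\nabla w|^2 .
\end{equation}
As $\Gamma$ is bounded and the mass is conserved, it follows that
\begin{equation}\label{bounds}
 \|u(t)\|_V+\io u^{1-\kappa}(t)+\int_0^tD\le K .
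\end{equation}

\subsection{The iteration}

Under (a) there is $r_*\in(0,1]$ such that
\begin{equation}\label{Phi}
 -\Phi'(r)=r^{-\kappa-1}\big(\kappa-\delta^{-1}r^{\kappa+1-s}\big)\ge K^{-1}r^{-\kappa-1}
 \qquad\text{for }0<r\le r_* .
\end{equation}
Hence $\Phi$ is bounded from below. Also, $\Phi(r)\le Kr$ for $r\ge r_*$.

\smallskip
\noindent{\bf Upper bound.}
Let $\rho_*=\inf\Phi-\|h\|_{L^\infty}$ and use \eqref{tests} with
$\beta(\xi)=-\min\{1,(\rho_*-\xi)_+\}$. By \eqref{heat}, the integrand is negative
where $\rho<\rho_*$ and zero elsewhere. Thus $\rho\ge\rho_*$. Consequently
$v=(u-1)_+$ is a weak Neumann subsolution of $\delta v_t-\Delta v\le K(1+v)$.
It is bounded in $L^6(\Omega)$ by \eqref{bounds}, so the $L^6$--$L^\infty$ estimate
for the heat semigroup yields
\begin{equation}\label{upper}
 \|u(t)\|_{L^\infty(\Omega)}\le K(1+t^{-1/4}).
\end{equation}

\noindent{\bf Level set estimate.}
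Fix $t_*\in(0,T]$ and put $\tau=\min\{1,t_*/2\}$. On $(t_*-\tau,t_*)$, \eqref{heat}
and \eqref{upper} give
\[
 \delta u_t-\Delta u=\xi+\tilde h-\rho,\qquad \xi:=\Phi(\min\{u,r_*\}),\qquad
 |\tilde h|\le h_*:=K\tau^{-1/4}.
\]
For $0<k\le r_*$, define $\beta$ by $\beta(\Phi(r))=(k-r)_+$ for $0<r\le r_*$, and
$\beta=0$ below $\Phi(r_*)$. Then $\beta(\xi)=(k-u)_+$, and
$0\le\beta'\le Kk^{\kappa+1}$ by \eqref{Phi}. Lemma~\ref{test}, applied to
$\beta(\cdot-h_*)$, gives
\[
 \big(\delta u_t-\Delta u,(k-u)_+\big)\ge\io(\xi+\tilde h-\rho)\big(\beta(\xi)-\beta(\rho-h_*)\big).
\]
The integrand can be negative only where $\xi+\tilde h<\rho<\xi+h_*$. There it is
at least $-2h_*(\beta(\xi)-\beta(\xi-2h_*))$, which vanishes if $u\ge k$. Since
$h_*^2k^{\kappa+1}\le K\tau^{-1}k^2$, we find
\begin{equation}\label{level}
 \frac\delta2\ddt\|(k-u)_+\|^2+\|\nabla(k-u)_+\|^2\le K\tau^{-1}k^2\,|\{u(t)<k\}| .
\end{equation}

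\noindent{\bf Conclusion.}
Let $k_n=k(1+2^{-n})/2$ and $t_n=t_*-\tau(1+2^{-n})/2$, and let $y_n$ be the measure
of $\{u<k_n\}$ in $\Omega\times(t_n,t_*)$. By \eqref{level} and a cutoff in time, the
squared norm of $(k_n-u)_+$ in $L^\infty(t_{n+1},t_*;H)\cap L^2(t_{n+1},t_*;V)$ is at
most $K2^n\tau^{-1}k^2y_n$. This space embeds in $L^{2+4/d}$, so that
\[
 y_{n+1}\le\big(K8^n\tau^{-1}y_n\big)^{1+2/d}.
\]
Therefore $y_n\to0$ if $y_0\le K^{-1}\tau^{1+d/2}$. By \eqref{bounds},
$y_0\le K\tau k^{\kappa-1}$. We can thus take $k=K^{-1}\tau^{d/(2\kappa-2)}$, and then
$u(t_*)\ge k/2$. This proves case (a).\qed

\section{Proof of Theorem~\ref{sep} in case (b)}\label{secB}

Let $d=2$ and $s\ge16$. In view of case (a), we may assume that
\begin{equation}\label{range}
 s/2\le\kappa\le s-1,\qquad\text{with }\delta\kappa\le1\text{ if }\kappa=s-1 .
\end{equation}
At a good time $u$ is strictly positive on $\overline\Omega$, because
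$u\in C^{1/2}(\overline\Omega)$, $u^{1-\kappa}\in L^1(\Omega)$ and $\kappa\ge8$. Integrating
$\dive(\chi^2|\nabla u|^2\nabla u/u)$, we get the Lions--Villani type inequality
(cf.~\cite{LV})
\begin{equation}\label{LV}
 \big\|\chi|\nabla u|^2/u\big\|\le C\big(\|\chi D^2u\|+\big\||\nabla\chi||\nabla u|\big\|\big)
\end{equation}
for every Lipschitz function $\chi$.

\subsection{Entropy estimates}

Recall that $m(r)=-r^{1-s}/(s-1)$, and set
\[
 M(r)=\frac{r^{2-s}}{(s-1)(s-2)},\qquad N=M(u)+\frac\delta2|\nabla u|^2,\qquad S=\io N .
\]

\begin{lemma}\label{entlem}
Let $\zeta\in C^2(\overline\Omega)$ with $\dn\zeta=0$. Then $\io\zeta N$ is locally absolutely
continuous on $(0,T]$ and
\begin{multline}\label{ent}
 \ddt\io\zeta N+\io\zeta\big(|\Delta u|^2+f'(u)|\nabla u|^2+h\Delta u\big)\\
 =-\io(\Delta u+h)\nabla u\cdot\nabla\zeta+\frac1{s-1}\io u\nabla\zeta\cdot\nabla w .
\end{multline}
\end{lemma}

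\begin{proof}
At a good time we test \eqref{var} by $\zeta m(u)$ and \eqref{eq2} by
$\dive(\zeta\nabla u)$. This gives \eqref{ent}, once we know that $\io\zeta M(u)$ is
locally absolutely continuous with derivative $(u_t,\zeta m(u))$.

To check this, let $m_\ep,M_\ep$ vanish at $+\infty$ and satisfy $m_\ep'=\chi_\ep/b$,
$M_\ep'=m_\ep$. Then $m_\ep$ is bounded, $M_\ep\nearrow M$, and
\begin{equation}\label{trunc}
 \ddt\io\zeta M_\ep(u)=(u_t,\zeta m_\ep(u))
 =\io(w-f(u))\dive\Xi_\ep-\io f'(u)\nabla u\cdot\Xi_\ep,
\end{equation}
where $\Xi_\ep=\zeta\chi_\ep(u)\nabla u+(bm_\ep)(u)\nabla\zeta$. We have
$|(bm_\ep)(r)|\le r$, $|(bm_\ep)'|\le3$ and $r\chi_\ep'(r)\le2$. Hence $|\dive\Xi_\ep|$ is
bounded by a fixed multiple of $|\Delta u|+|\nabla u|^2/u+u$, which lies in
$L^2(0,T;H)$ by \eqref{LV}.

Take first $\zeta=1$ and integrate from a good time $t_1$. By monotone convergence,
$M(u(t))\in L^1(\Omega)$ for $t\ge t_1$ and $f'(u)|\nabla u|^2\in L^1(\Omega\times(t_1,T))$.
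Since $u^2f'(u)=\kappa u^{1-\kappa}$, for general $\zeta$ the right hand side of
\eqref{trunc} now has an integrable bound on $(t_1,T)$ independent of $\ep$. At each
good time $m_\ep(u)=m(u)$ for small $\ep$, and we conclude by dominated convergence.
\end{proof}

The initial entropy is not controlled by $\mathbb E_0$. The next lemma shows that
such a control holds at positive times, also when $\kappa=s/2$.

\begin{lemma}\label{glob}
We have $S(t)\le Ke^{K/t}$ for all $t\in(0,T]$.
\end{lemma}

\begin{proof}
Fix a good time and let $Z=1+\|w-f(u)\|^2\le K(1+D+\|\Delta u\|^2)$. By
\eqref{bounds} and Chebyshev's inequality, $|\{|w|>k_0\}|\le|\Omega|/2$ for
$k_0=KZ^{1/2}$. Put
\[
 k_j=2^jk_0,\qquad x_j=k_j^2\,|\{|w|>k_j\}|,\qquad L_j=\{k_j<|w|\le k_{j+1}\},
\]
and $D_j=\int_{L_j}b(u)|\nabla w|^2$. As $s\le2\kappa$, we have $u^{-s}\le1+f(u)^2$. The
Sobolev--Poincar\'e inequality for $W^{1,1}(\Omega)\subset H$, applied to
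$\min\{k_j,(|w|-k_j)_+\}$, gives
\[
 x_{j+1}\le K\Big(\int_{L_j}|\nabla w|\Big)^2\le KD_j\int_{L_j}u^{-s}\le KD_j(x_j+Z).
\]
Since $x_0\le KZ$ and $\sum D_j\le D$, we get first $x_j+Z\le Ke^{KD}Z$ and then
$\sum x_j\le Ke^{KD}Z$. Thus $\|w\|^2+\|f(u)\|^2\le Ke^{KD}Z$. With $\nu=2/(s-2)$, it follows that
\[
 S^{1+\nu}\le K\Big(1+\io u^{-s}\Big)\le Ke^{KD}\big(1+\|\Delta u\|^2\big).
\]
Now \eqref{ent} with $\zeta=1$ yields $S'+K^{-1}e^{-KD}S^{1+\nu}\le K_1$.

Let $\tau=\min\{1,t/2\}$. The function $y(t')=S(t')-K_1(t'-t+\tau)$ is nonincreasing on
$[t-\tau,t]$. If $y(t)>0$, then $y'\le-K^{-1}e^{-KD}y^{1+\nu}$ there. By Jensen's
inequality and \eqref{bounds},
\[
 y(t)^{-\nu}\ge K^{-1}\int_{t-\tau}^te^{-KD}\ge K^{-1}\tau e^{-K/\tau}.\qedhere
\]
\end{proof}

\noindent{\bf Splitting of $w$.}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Let $f_0$ vanish at $+\infty$ and satisfy $f_0'(r)=\chi(r/r_*)f'(r)$. Then $f-f_0$ is
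bounded. By \eqref{range}, for $r_*$ small the function $\vartheta=\delta bf_0'$ satisfies
\begin{equation}\label{theta}
 |\vartheta(r)|+r|\vartheta'(r)|\le C .
\end{equation}
Recall that $\|D^2u\|^2\le2\|\Delta u\|^2+K\|\nabla u\|^2$ when $\dn u=0$. By \eqref{bounds} we can
fix a constant $\hat h\in[1,K]$ such that
\[
 |h|+|(f-f_0)(u)|\le\hat h,\qquad \|D^2u\|^2\le2\io e,\qquad\text{where }\
 e:=|\Delta u|^2+f'(u)|\nabla u|^2+\hat h^2 .
\]
At a good time, $q=w-f_0(u)\in V$ solves the Neumann problem
\begin{equation}\label{q}
 q-\delta\dive(b(u)\nabla q)=\varphi:=\dive\big((\vartheta(u)-1)\nabla u\big)+(f-f_0)(u)-h .
\end{equation}
By \eqref{theta} and \eqref{LV},
\begin{equation}\label{phi}
 |\varphi|\le C\big(|\Delta u|+|\nabla u|^2/u+\hat h\big),\qquad \|\varphi\|^2\le C\io e .
\end{equation}

\subsection{Concentration of the entropy}

Fix $x\in\overline\Omega$ and write $B_r=\Omega\cap B(x,r)$. We denote by $\av vr$ the mean of
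$v$ over $B_r$, by $\|v\|_{B_r}$ its $L^2(B_r)$ norm, and by $[v]_{B_r}$ its H\"older
seminorm of exponent $\alpha=99/100$.

There is $r_\Omega>0$ such that $\partial\Omega$ is an almost flat graph at all scales up to
$10r_\Omega$. On balls of radius at most $r_\Omega$, the following standard facts then hold with
absolute constants: $|B_r|\ge cr^2$, the Sobolev, Poincar\'e and Morrey inequalities,
and the local $H^2$ estimate for the Neumann Laplacian. By even reflection, the same
is true of the De Giorgi--Nash--Moser estimates \cite[Thms.~8.17, 8.18, 8.22]{GT}. To
state them, let $1/4\le a\le3$ and impose the natural boundary condition on
$\partial\Omega$. If $v\ge0$ and $-\dive(a\nabla v)\le|\phi|$ in $B_{2r}$, then
\begin{equation}\label{sup}
 \sup_{B_r}v\le C\big(r^{-1}\|v\|_{B_{2r}}+r\|\phi\|_{B_{2r}}\big).
\end{equation}
If $-\dive(a\nabla v)=\phi$ in $B_{2r}$, then
\begin{align}
 \osc_{B_{r'}}v&\le C(r'/r)^c\big(\|\nabla v\|_{B_{2r}}+r\|\phi\|_{B_{2r}}\big)&&\text{for }r'\le r,\label{hol}\\
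 \sup_{B_r}v&\le C\big(\inf_{B_r}v+r\|\phi\|_{B_{2r}}\big)&&\text{if }v\ge0 .\label{har}
\end{align}
Finally, set $X(r)=(\int_{B_r}e)^{1/2}$.

\begin{lemma}\label{conc}
There is an absolute constant $A\ge32$ with the following property. Put
$r_0=r_\Omega/A$ and suppose that, at a good time and for some $R\le r_0$,
\begin{equation}\label{hyp}
 \int_{B_r}N\le128\,\frac rR\int_{B_R}N\qquad\forall\,r\ge R .
\end{equation}
Then, for $R\le r\le r_0$ and $X=X(Ar)$,
\begin{gather}
 r^{-1}\|\nabla u\|_{B_r}+r^{\alpha-1}[u]_{B_r}+\big\||\nabla u|^2/u\big\|_{B_r}\le CX,\label{c1}\\
 \av{u^2f_0'(u)}r\le Cs^2X^2,\label{c2}\\
 \text{either}\quad\inf_{B_r}u\le CsRX\qquad\text{or}\qquad
 \av{u^{2-s}}r\le C\delta s^2(R/r)X^2 .\label{c3}
\end{gather}
Moreover,
\begin{equation}\label{c4}
 \av NR\le K\big(1+X(AR)^4\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(r)=\av{|\nabla u|^2}r^{1/2}$. By the local $H^2$ estimate, the Sobolev embedding and
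\eqref{LV}, the left hand side of \eqref{c1} is at most $C(G(4r)+X(4r))$. So \eqref{c1}
reduces to $G(4r)\le CX$. Below, $A$ is chosen so large that three terms can be
absorbed. The constants in front of those terms do not depend on $A$.

\emph{Case 1: $\av NR\le\delta G(R)^2$.} By \eqref{hyp}, $\av Nr\le C\delta(R/r)G(R)^2$ for
$R\le r\le r_\Omega$. Using $H^1\subset L^8$ for $\nabla u$ on $B_{AR/2}$, we get
\[
 G(R)\le CA^{1/4}\big(G(AR)+X(AR)\big)\le CA^{-1/4}G(R)+CA^{1/4}X(AR).
\]
Hence $G(R)\le CX(AR)$, and so $\av Nr\le C\delta(R/r)X(AR)^2$. All four claims follow,
because $u^{2-s}\le s^2N$ and $\delta u^2f_0'(u)=\vartheta(u)u^{2-s}$.

\emph{Case 2: $\av NR\le2\av{M(u)}R$.} Let $k=\inf_{B_R}u$. Now \eqref{hyp} gives
\begin{equation}\label{dec}
 \av{u^{2-s}}r\le C(R/r)\av{u^{2-s}}R\le C(R/r)k^{2-s}\qquad(R\le r\le r_\Omega).
\end{equation}
The function $v=(k+k/s-u)_+$ satisfies $-\Delta v\le|\Delta u|$ and
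$v\le C(k/s)(u/k)^{1-s/2}$. Indeed, if $u=k(1-y/s)$ with $y\ge-1$, then
$v=k(1+y)/s$, while $(u/k)^{1-s/2}\ge e^{y(s-2)/(2s)}\ge c(1+y)$. Thus \eqref{sup} and
\eqref{dec} imply
\[
 \frac ks\le\sup_{B_{Ar/2}}v\le CA^{-1/2}\,\frac ks+CArX .
\]
We infer that $k/s\le\sup_{B_{Ar/2}}v\le CrX$. Taking $r=R$ here gives the first
alternative in \eqref{c3} for all $r$. We also obtain $k-\inf_{B_{16r}}u\le CrX$. Then
\eqref{har}, applied to $u-\inf_{B_{16r}}u$, gives $\osc_{B_{8r}}u\le CrX$. Caccioppoli's
inequality yields $G(4r)\le CX$.

Next, put $\phi=u^{(1-\kappa)/2}$ and $p=2(s-2)/(\kappa-1)$. Then $\phi^p=u^{2-s}$,
$|\nabla\phi|^2\le\kappa f'(u)|\nabla u|^2$, and $2\le p\le4$ by \eqref{range}. By \eqref{dec},
$P(r):=\av{\phi^p}r^{1/p}\le C(R/r)^{1/4}P(R)$. Using $H^1\subset L^{16}$ on $B_{AR}$, we get
\[
 P(R)\le CA^{1/8}\big(P(AR)+\|\nabla\phi\|_{B_{AR}}\big)\le CA^{-1/8}P(R)+CA^{1/8}\kappa^{1/2}X(AR).
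\]
Hence $P(r)\le C\kappa^{1/2}X(AR)$. This gives \eqref{c4}. It also gives \eqref{c2}, since
$u^2f_0'(u)\le\kappa\phi^2$ and $\kappa\le s$.
\end{proof}

\subsection{Control of the flux}

The last term of \eqref{ent} depends nonlocally on $u$ through \eqref{q}. We show that
distant sources contribute little to it, although the ellipticity ratio in
\eqref{q} is not controlled. In this subsection we work in $\Omega'=(\Omega-x)/r$, where
$r\le r_0$. We write $B_L=\Omega'\cap B(0,L)$ and $L_0=r_0/r$.

\begin{lemma}\label{flux}
Let $v\in H^2(\Omega')$ with $\inf v>0$, let $k>0$, and put $a=(v/k)^s$. Assume that
\[
 \|\nabla v\|_{B_1}+\big\||\nabla v|^2/v\big\|_{B_1}\le C,\qquad
 [v]_{B_L}\le CL^{1/50}\quad(1\le L\le L_0),
\]
and that, for some $\sigma\in[1,2s]$,
\begin{equation}\label{alt}
 \text{either}\quad\inf_{B_1}v\le C\sigma\qquad\text{or}\qquad\int_{B_1}v^2/a\le C\sigma^2 .
\end{equation}
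Let $\zeta$ vanish outside $B_1$, with $\|\zeta\|_{C^2}\le C$ and $\dn\zeta=0$. Let $\psi$ solve
the Neumann problem $\psi-\dive(a\nabla\psi)=\phi$ in $\Omega'$, where
$\|\phi\|_{L^2(\Omega')}\le1$. Then
\[
 I:=\Big|\int_{\Omega'}v\nabla\zeta\cdot\nabla\psi\Big|\le C\sigma .
\]
If $\phi=0$ in $B_L$ for some $L\in[1,L_0]$, then $I\le C\sigma s^{1/4}L^{-c_0}$. The absolute
exponent $c_0\in(0,1/96]$ does not depend on the constants in the assumptions.
\end{lemma}

\begin{proof}
Put $k_*=\min\{k,1\}$ and $U=\max\{1,\sup_{B_1}v\}$. We have
$\int_{\Omega'}(\psi^2+a|\nabla\psi|^2)\le1$. Integration by parts gives
\begin{equation}\label{parts}
 I\le CU\|\psi-\bar\psi\|_{B_1}\qquad\forall\,\bar\psi\in\RR .
\end{equation}

\emph{Step 1: $I\le C\sigma k_*^{1/2}$.} For $k\ge1$ this follows from \eqref{alt}, using
\eqref{parts} in the first case and the Cauchy--Schwarz inequality in the second. For
$k<1$, split $v=(v-k)_++\min\{v,k\}$. The first part contributes at most $Ck$, since
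$(v-k)_+\le ka^{1/2}$. After integration by parts, the second contributes at most
$Ck^{1/2}$, since
\[
 \int_{B_1\cap\{v<k\}}|\nabla v|^2\le k\int_{B_1}|\nabla v|^2/v\le Ck .
\]
From now on let $\phi=0$ in $B_L$. By Step 1 we may suppose that $L$ exceeds a large
absolute constant.

\emph{Step 2: $\|\psi\|_{B_1}\le C(s/k_*)^2L^{-1/4}$.} There are at least $cL^{2/3}$ disjoint
concentric annuli of width $L^{1/3}$ in $B_L\setminus B_{L/2}$. On one of them the $L^2$
norm of $\psi$ is at most $CL^{-1/3}$. Let $\mathcal A$ be its middle third, and let
$\omega=c(k_*/s)^2L^{-1/25}$ with $c$ small. If $y\in\mathcal A$ and $a(y)\ge1$, then on
$\Omega'\cap B(y,\omega)$ we have
\[
 |v-v(y)|\le CL^{1/50}\omega^{1/2}\le k_*/s\le v(y)/s,
\]
so that $1/4\le a/a(y)\le3$ there. As $|\psi|$ is a subsolution in $B_L$, \eqref{sup} gives
\[
 |\psi|\le\lambda:=C\omega^{-1}L^{-1/3}\qquad\text{on }\mathcal A\cap\{a\ge1\}.
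\]
Let $\chi$ be radial and decrease linearly from $1$ to $0$ across $\mathcal A$. Testing the
equation by $\chi^2(|\psi|-\lambda)_+\operatorname{sign}\psi$, we find
\[
 \int\chi^2(|\psi|-\lambda)_+^2\le\int_{\mathcal A}a|\nabla\chi|^2(|\psi|-\lambda)_+^2\le9L^{-2/3},
\]
because $a<1$ wherever the middle integrand is nonzero. Hence
$\|\psi\|_{B_1}\le C\lambda+3L^{-1/3}$, which gives the claim.

\emph{Step 3.} If $U\le sL^{1/8}$, then \eqref{parts} and Step 2 give
$I\le Cs^3k_*^{-2}L^{-1/8}$. We multiply the power $1/12$ of this bound by the power
$11/12$ of the bound in Step 1 and get $I\le C\sigma s^{1/4}L^{-1/96}$.

If $U>sL^{1/8}$, put $\ell=L^{1/16}$ and $a_0=(U/k)^s$. Then
$\osc_{B_{2\ell}}v\le C\ell^{51/50}\le U/s$, so $1/4\le a/a_0\le3$ in $B_{2\ell}$. The first
alternative in \eqref{alt} is impossible for large $L$. Therefore $U^2\le C\sigma^2a_0$, and
in particular $a_0\ge cL^{1/4}\ge\ell^2$. By \eqref{hol},
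\[
 \osc_{B_1}\psi\le C\ell^{-c}\big(a_0^{-1/2}+\ell a_0^{-1}\big)\le C\ell^{-c}a_0^{-1/2},
\]
and \eqref{parts} gives $I\le C\sigma\ell^{-c}$.
\end{proof}

\subsection{The Morrey estimate}

The point $x\in\overline\Omega$ stays fixed, and no constant will depend on it. Let
$r_j=8^{-j}r_0$ for $j\in\mathbb Z$. For $j\le0$ put $\zeta_j=1$. For $j\ge1$ choose $\zeta_j$
with values in $[0,1]$, equal to $1$ on $B_{r_j}$ and to $0$ outside $B_{r_{j-1}}$, such that
\[
 \dn\zeta_j=0,\qquad r_j|\nabla\zeta_j|+r_j^2|D^2\zeta_j|\le C .
\]
If $\operatorname{dist}(x,\partial\Omega)\ge2r_j$, a radial function will do. Otherwise we take a
function that is radial in normal coordinates centred at the nearest boundary point.

With $\theta=8^{8/s}$ and an arbitrary $J\in\mathbb N$, define
\[
 n_j=\io\zeta_jN,\qquad\Lambda_i=\sum_{j\le i}\theta^{2j-i}n_j,\qquad\Lambda=\max_{0\le i\le J}\Lambda_i .
\]
By Lemma~\ref{entlem}, $\Lambda$ is locally absolutely continuous on $(0,T]$. At almost every
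time $\Lambda'=\Lambda_i'$ for any maximizing index $i$, and \eqref{ent} holds for all $\zeta_j$.
Fix such a good time and suppose that $i\ge1$. Write $\pi_j=\theta^{2j-i}$ and $R=r_{i-1}$.

\smallskip
\noindent{\bf Concentration at the maximal scale.}
Since $\Lambda_i=\theta^in_i+\theta^{-1}\Lambda_{i-1}$ and $\Lambda_{i-1}\le\Lambda_i$, we have
\begin{equation}\label{top}
 (1-\theta^{-1})\Lambda\le\theta^in_i .
\end{equation}
As $n_j$ is nonincreasing in $j$, we also have
$\pi_jn_j\le(1-\theta^{-2})\Lambda\le2\theta^in_i$ for $j\le i$. Hence
$n_j\le2\theta^{2(i-j)}n_i\le2\cdot8^{i-j}n_i$. This implies \eqref{hyp}, so
Lemma~\ref{conc} applies.

\smallskip
\noindent{\bf Estimate at one scale.}
Put $\epsilon=c_0/2$ and
\[
 e_j=\io\zeta_je,\qquad\tilde e_j=\int_{B_{r_{j-1}}\setminus B_{r_j}}e,\qquad
 Y_j=\sup_{l\ge0}8^{-\epsilon l}e_{j-l}^{1/2}>0 .
\]
Let $1\le j\le i$, $r=r_{j-1}$ and $L_0=r_0/r$. Then
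\begin{equation}\label{XY}
 X(Lr)\le CL^\epsilon Y_j\quad(L\ge1),\qquad\Big(\io e\Big)^{1/2}\le CL_0^\epsilon Y_j .
\end{equation}
We take $\zeta=\zeta_j$ in \eqref{ent} and write $\nabla w=f_0'(u)\nabla u+\nabla q$. By the
Cauchy--Schwarz inequality, \eqref{c1} and \eqref{c2},
\[
 \io\Big(|\Delta u+h|+\frac{uf_0'(u)}{s-1}\Big)|\nabla u||\nabla\zeta_j|\le C\tilde e_j^{1/2}Y_j .
\]
For the term with $q$ we pass to $\Omega'$. There we consider
\[
 v=\frac u{rY_j},\qquad\hat q=\frac{rq}{Y_j},\qquad\hat\varphi=\frac{r\varphi}{Y_j},\qquad
 a=\frac{\delta u^s}{r^2},
\]
so that $\hat q-\dive(a\nabla\hat q)=\hat\varphi$ and $a=(v/k)^s$ for some $k>0$. Note that
$1-\alpha+\epsilon\le1/50$. By \eqref{c1}, \eqref{c3} and \eqref{XY}, the assumptions of
Lemma~\ref{flux} hold with $\sigma=1+s(R/r)^{1/2}=1+s\,8^{(j-i)/2}$. By \eqref{phi},
\eqref{c1} and \eqref{XY},
\[
 \|\hat\varphi\|_{B_L}\le CL^\epsilon\quad(1\le L\le L_0),\qquad
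 \|\hat\varphi\|_{L^2(\Omega')}\le CL_0^\epsilon .
\]
We split $\hat\varphi$ into its restrictions to $B_1$, to $B_{8L}\setminus B_L$ for
$L=1,8,\dots,L_0/8$, and to $\Omega'\setminus B_{L_0}$. Applying Lemma~\ref{flux} to each piece
and scaling back, we get
\[
 \Big|\io u\nabla\zeta_j\cdot\nabla q\Big|\le C\sigma s^{1/4}Y_j^2\sum_{l\ge0}8^{(\epsilon-c_0)l}
 \le C\sigma s^{1/4}Y_j^2 .
\]
Altogether, for $1\le j\le i$,
\begin{equation}\label{one}
 n_j'+\frac12e_j\le\hat h^2\io\zeta_j+C\tilde e_j^{1/2}Y_j+Cs^{1/4}\big(s^{-1}+8^{(j-i)/2}\big)Y_j^2 .
\end{equation}
For $j\le0$ the same holds without the last two terms.

\smallskip
\noindent{\bf Summation over the scales.}
Let $\cD=\sum_{j\le i}\pi_je_j$. Since $e_j$ is nonincreasing in $j$, we have
$\pi_je_j\le(1-\theta^{-2})\cD\le C\cD/s$. If $s\ge16/\epsilon$, then $\theta^2\le8^\epsilon$, so
$\pi_jY_j^2\le\sum_{l\ge0}8^{-\epsilon l}\pi_{j-l}e_{j-l}$. Finally, on $B_{r_{j-1}}$ we have
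$\sum_{l\le i}\pi_l\zeta_l\ge\sum_{l<j}\pi_l\ge cs\,\pi_j$, and the annuli defining the
$\tilde e_j$ are disjoint. These three observations give
\begin{equation}\label{three}
 \pi_jY_j^2\le\frac Cs\cD,\qquad\sum_{j=1}^i\pi_jY_j^2\le C\cD,\qquad
 \sum_{j=1}^i\pi_j\tilde e_j\le\frac Cs\cD .
\end{equation}
Also $\sum_{j\le i}\pi_j\io\zeta_j\le K$, because $\pi_j\le\theta^j$. Multiplying \eqref{one} by
$\pi_j$ and summing, we arrive at
\[
 \Lambda'+\tfrac12\cD\le K+C\big(s^{-1/2}+s^{-3/4}\big)\cD .
\]
We now fix the absolute constant $s_0\ge16/\epsilon$ so that the last term is at most
$\cD/4$ for $s\ge s_0$. Then
\begin{equation}\label{ode}
 \Lambda'+\tfrac14\cD\le K .
\end{equation}

\noindent{\bf Conclusion.}
Let $\tau>0$ and consider times $t\ge\tau$. From here on $K$ may also depend on an upper
bound for $1/\tau$, so that $n_i\le S\le K$ by Lemma~\ref{glob}. By \eqref{XY} and
\eqref{three}, $X(AR)^2\le CY_i^2\le C\cD$. Since $\theta^{4i}\le8^{2i}\le KR^{-2}$,
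\eqref{top} and \eqref{c4} give
\[
 \Lambda^4\le K\theta^{4i}n_i^4\le KR^{-2}n_i\le K(1+\cD^2).
\]
Thus, at a.e.~$t\ge\tau$, either $\Lambda=\Lambda_0\le K$ or, by \eqref{ode},
$\Lambda'+K^{-1}\Lambda^2\le K$. It follows that $\Lambda(t)\le K$ for $t\ge2\tau$, uniformly in $J$
and $x$. As $\theta^jn_j\le\Lambda_j$, this means that
\begin{equation}\label{morrey}
 \int_{\Omega\cap B(x,r)}\big(u^{2-s}+|\nabla u|^2\big)\le Kr^{8/s}
 \qquad(x\in\overline\Omega,\ r\le r_0,\ t\ge2\tau).
\end{equation}
By Morrey's Dirichlet growth theorem, $u(t)$ is H\"older continuous with exponent $4/s$ and
seminorm at most $K$. Let $k=\min u(t)$. Then $u(t)\le2k$ within distance $r=(k/K)^{s/4}$ of a
minimum point. If $r\ge r_0$, then $k\ge K^{-1}$. Otherwise \eqref{morrey} gives
$k^{2-s}r^2\le Kr^{8/s}$, that is, $k^{-s/2}\le K$. This proves \eqref{S}.\qed

\section{Regularity and uniqueness}\label{secR}

For positive $u\in C(\overline\Omega)$, let $\mathcal R_u=(I-\delta\dive(b(u)\nabla\,\cdot\,))^{-1}$ with
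Neumann conditions. This operator preserves order and is a contraction in $L^\infty(\Omega)$.
By \eqref{heat}--\eqref{res}, as long as $u$ is positive the system is equivalent to
\begin{equation}\label{semi}
 \delta u_t-\Delta u=(I-\mathcal R_u)\big(\Phi(u)+g-\gamma(u)\big),\qquad\dn u=0 .
\end{equation}

\begin{lemma}\label{local}
Assume only \eqref{hp1}--\eqref{hp2}. Regular solutions are determined by their initial
values. If $u_0\in C^2(\overline\Omega)$ is positive and $\dn u_0=0$, a regular solution exists
locally in time. It can be continued as long as $u$ stays away from $0$.
\end{lemma}

\begin{proof}
By elliptic $W^{2,p}$ estimates, the right hand side of \eqref{semi} is locally Lipschitz from
the positive functions in $C^1(\overline\Omega)$ to $L^\infty(\Omega)$. The Neumann heat semigroup maps
$L^\infty$ to $C^1$ with norm $O(t^{-1/2})$. So the contraction principle gives local existence
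and uniqueness in $C([0,T];C^1(\overline\Omega))$, and parabolic $L^p$ theory gives regularity.
While $u$ stays away from $0$, the right hand side is bounded by a multiple of
$1+\|u\|_{L^\infty}$. This excludes blow-up in $C^1(\overline\Omega)$ in finite time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $t\ge\tau/2$ the function $\Phi(u)$ is bounded. This follows from \eqref{S}, together with
\eqref{upper} in case (a) and with $s>1$ in case (b). So the right hand side of \eqref{semi} is
bounded, and $u$ is regular on $[\tau,T]$, with bounds that depend on the solution only through
$\mathbb E_0$ and $\mu$. Uniqueness from time $\tau$ on follows from Lemma~\ref{local}.

Given $u_0\in\mathcal X_\mu$, the data $e^{\ep\Delta}u_0$ are smooth and positive, have mean $\mu$,
and have bounded energy by Jensen's inequality. By Lemma~\ref{local} and \eqref{S}, the
corresponding regular solutions are global. The bounds just obtained, together with
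\eqref{bounds}, give a subsequence that converges in $C([0,T];H)$ and in
$C([\tau,T];C^1(\overline\Omega))$ for all $0<\tau<T$. We can thus pass to the limit in
\eqref{semi} and \eqref{S}.

In case (a), let $M_1\ge0$ satisfy $M_1''=1/b$ and $M_1(1)=M_1'(1)=0$. Then
$M_1(r)\le K(1+r^2+F(r))$. Testing \eqref{var} by $M_1'(u)$ and \eqref{eq2} by $\Delta u$ bounds
the approximations in $L^2(0,T;H^2(\Omega))$. Hence the limit is a weak solution on $[0,T]$.
\end{proof}

\section{Proof of Theorem~\ref{fail}}\label{secC}

Condition \eqref{bad} says that $s-\kappa-1>2(\kappa-1)/d$. It implies $s>4(\kappa-1)/d$. We can
therefore fix $a,\nu>0$ with
\begin{equation}\label{anu}
 a(\kappa-1)<d,\qquad a(s-\kappa-1)\ge2+\nu,\qquad as\ge4+\nu .
\end{equation}
Suppose that $x_0=0\in\Omega$. Let $\chi$ be smooth and nondecreasing, with $\chi(r)=r$ for
$r\le1/2$ and $\chi(r)=1$ for $r\ge2$. For small $\ell>0$ and $0<\ep\le\ell/2$, set
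\[
 \sigma(x)=\ell\,\chi\big(\ell^{-1}\sqrt{\ep^2+|x|^2}\big)\le\ell,\qquad
 u_0=c_\ep\sigma^a,\qquad c_\ep\in[1/2,1].
\]
In this section $K$ is independent of $\ep$, $\ell$ and $c_\ep$. We shall show that, for a
sufficiently small $\ell$ independent of $\ep$, the regular solution exists on $[0,1]$ and
satisfies $u\le2\sigma^a$.

This proves the theorem. Indeed, $\sigma(0)=\ep$, and the energies of the data are bounded as
$\ep\searrow0$ by the first condition in \eqref{anu}. For small $\ep$ we choose $c_\ep$ so that the
mean of $u_0$ equals the mean of $\sigma^a|_{\ep=0}$.

\smallskip
\noindent{\bf Approximate solution.}
The equation reads
\[
 u_t=\mathcal F(u):=\dive\big(u^s\nabla(\delta u_t-\Delta u)+\kappa u^{s-\kappa-1}\nabla u\big).
\]
Write $v=O(\sigma^\lambda)$ if $|\partial_t^jD_x^lv|\le K_{jl}\sigma^{\lambda-l}$ on $\Omega\times[0,1]$ for all
$j,l\ge0$. Thus $\sigma=O(\sigma)$. Suppose that $v_1,v_2=O(\sigma^a)$, $v_1,v_2\ge\sigma^a/4$ and
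$v_1-v_2=O(\sigma^\lambda)$. By \eqref{anu},
\[
 \mathcal F(v_1)=O(\sigma^{a+\nu}),\qquad\mathcal F(v_1)-\mathcal F(v_2)=O(\sigma^{\lambda+\nu}).
\]
Fix $n=3(a+as+4)$ and iterate the map $v\mapsto u_0+\int_0^t\mathcal F(v)$, starting from $u_0$.
For small $\ell$, a fixed finite number of steps gives a function $\bar u\ge\sigma^a/4$ with
\[
 \bar u(0)=u_0,\qquad\bar u-u_0=O(\sigma^{a+\nu}),\qquad E:=\bar u_t-\mathcal F(\bar u)=O(\sigma^n).
\]
Moreover, $\bar u$ is constant for $|x|\ge2\ell$, and hence near $\partial\Omega$.

\smallskip
\noindent{\bf Weighted estimate.}
Let $u$ be given by Lemma~\ref{local} and put $y=u-\bar u$. We work on an interval
$[0,T']\subset[0,1]$ on which
\begin{equation}\label{boot}
 |y|+\sigma|\nabla y|\le\sigma^a/8 .
\end{equation}
There $\sigma^a/8\le u\le2\sigma^a$ and $|\nabla u|\le Ku/\sigma$. Put $z=\delta y_t-\Delta y$, $b=u^s$ and
$P=\kappa u^{s-\kappa-1}$. Define the vector field $\boldsymbol v$, through the mean value formula, by
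\[
 \boldsymbol vy=(u^s-\bar u^s)\nabla(\delta\bar u_t-\Delta\bar u)
 +\kappa\big(u^{s-\kappa-1}-\bar u^{s-\kappa-1}\big)\nabla\bar u .
\]
It vanishes near $\partial\Omega$, and \eqref{anu} gives
\[
 b\le K\sigma^4,\qquad P\le K\sigma^2,\qquad|\boldsymbol v|+\sigma|\nabla\boldsymbol v|\le K\sigma .
\]
The equation for $y$, and the one obtained from it by eliminating $y_t$, are
\begin{align}
 y_t+E&=\dive\big(b\nabla z+P\nabla y+\boldsymbol vy\big),\label{y}\\
 z+\delta E&=\dive\big(\delta b\nabla z-(1-\delta P)\nabla y+\delta\boldsymbol vy\big),\label{z}
\end{align}
with no-flux boundary conditions. Let $\eta=\sigma^{-2n}$ and $\omega=\eta b/(1-\delta P)$. For small
$\ell$ we have $\eta b\le\omega\le2\eta b$ and $|\nabla\omega|\le K\eta b/\sigma$. Set
\[
 \cY=1+\io\eta y^2,\qquad\cD=\io\eta b\big(z^2+\delta b|\nabla z|^2\big),\qquad
 \cG=\io\eta b\sigma^{-2}|\nabla y|^2,
\]
and note that $\io\eta E^2\le K\le K\cY$.

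We test \eqref{y} by $\eta y$. The terms with $P$ and $E$ are at most $K\cY$ by Young's
inequality. So is the term with $\boldsymbol v$, after an integration by parts. Writing
$-\io by\nabla z\cdot\nabla\eta=\io z\dive(by\nabla\eta)$, we obtain
\[
 \tfrac12\cY'+\io\eta b\nabla z\cdot\nabla y\le K\cD^{1/2}(\cG+\cY)^{1/2}+K\cY .
\]
Next we test \eqref{z} by $\omega z$ and by $\omega\sigma^{-2}y$. The Cauchy--Schwarz inequality and
the bound $b^{1/2}\le K\sigma^2\le K\ell\sigma$ give, respectively,
\begin{align*}
 \cD&\le\io\eta b\nabla z\cdot\nabla y+K\ell\,\cD+K\cD^{1/2}(\cG+\cY)^{1/2},\\
 \cG&\le K\ell\,(\cD\cG)^{1/2}+K\cY^{1/2}(\cD+\cG+\cY)^{1/2}.
\end{align*}
The last inequality implies $\cG\le K\ell^2\cD+K(\cD\cY)^{1/2}+K\cY$. Adding the other two and
taking $\ell$ small, we get $\cY'+\cD\le K\cY$. Since $\cY(0)=1$,
\begin{equation}\label{weighted}
 \sup_{[0,T']}\io\sigma^{-2n}y^2+\int_0^{T'}\!\!\io\sigma^{as-2n}z^2\le K .
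\end{equation}

\noindent{\bf Pointwise estimate.}
By \eqref{boot}, $|\Phi(u)|\le K\sigma^{-as}$. For small $\ell$ we also have
\[
 \big|\delta\dive(b\nabla\sigma^{-as})\big|\le K\sigma^{-2}\le\tfrac12\sigma^{-as}.
\]
The comparison principle gives $|\mathcal R_u\Phi(u)|\le K\sigma^{-as}$, and then \eqref{semi} gives
$|z|\le K\sigma^{-as}$.

Extend $y$ and $z$ by zero to negative times. Fix $(x,t)$, write $\sigma=\sigma(x)$, and consider the
cylinder $\mathcal C=(\Omega\cap B(x,c\sigma))\times(t-\sigma^2,t)$. For small $c$ the weight is
comparable to $\sigma$ on $\mathcal C$. By \eqref{weighted} and the bound on $|z|$,
\[
 \|y\|_{L^2(\mathcal C)}+\|z\|_{L^6(\mathcal C)}\le K\sigma^{n/3-as}.
\]
Since $6>d+2$, the rescaled local $L^6$ estimate for $\delta y_t-\Delta y=z$ yields
\[
 |y(x,t)|+\sigma|\nabla y(x,t)|\le K\sigma^{n/3-as-3}=K\sigma^{a+1}\le K\ell\,\sigma^a .
\]
For small $\ell$ this improves \eqref{boot} by a factor $2$. By continuity and
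Lemma~\ref{local}, the solution exists and satisfies \eqref{boot} on all of $[0,1]$. In
particular $u\le2\sigma^a$, and the proof is complete.\qed

\end{document}
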